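\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\alg}{\textnormal{\textsc{alg}}}
\newcommand{\opt}{\textnormal{\textsc{opt}}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Short Proofs for Online Multi-level Aggregation:\\ A Potential-based Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit online multi-level aggregation with deadlines (MLAP-D), where requests at the vertices of a weighted tree must be served in time by transmitting rooted subtrees. Turoczy and Lin obtained the competitive ratios $e(D+1)$ and $e(4H+2)$ for trees of depth $D$ and caterpillar dimension $H$. We give short, self-contained proofs of both results, with the smaller ratios $D+1$ and $4H$.

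The ratio $D+1$ and the algorithm attaining it are known from work of McMahan and of Ahmadian, Chawla, Kumar, Purohit, and Zhang, whose analyses pass charges recursively between services. We replace these analyses by one potential function, checked one operation at a time. The ratio $4H$ needs no second analysis: up to a factor of $4$ in service costs, a tree of caterpillar dimension $H$ can be replaced by a forest with at most $H$ levels.
\end{abstract}

\section{Introduction}

In a supply chain or a communication network, deliveries that use the same links can share the cost of those links. Delivering an item early may therefore save money, but the expense is wasted if a new order soon forces the same trip. The \emph{online multi-level aggregation problem with deadlines} (MLAP-D) of Bienkowski et al.~\cite{BBB} models this trade-off on a tree. The purpose of this paper is to simplify the proofs of its upper bounds in terms of depth and caterpillar dimension.

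\subsection{Online Multi-level Aggregation with Deadlines}

A tree $\cT$ with vertex set $V$, root $r$, and costs $c:V\to\mathbb{R}_{\ge0}$ is known in advance. We write $\cT_v$ for the subtree consisting of $v$ and its descendants. Finitely many requests arrive online. A request $\rho$ is revealed at its arrival time $a_\rho$, together with its vertex $v_\rho$ and its deadline $d_\rho\ge a_\rho$. A \emph{service} is a set $S\subseteq V$ closed under taking parents, and transmitting it costs $c(S)=\sum_{v\in S}c(v)$. For each request $\rho$, some service containing $v_\rho$ must be transmitted during $[a_\rho,d_\rho]$. We allow several services at one time, since they can be merged at no extra cost.

Let $\alg$ and $\opt$ be the total costs of an online algorithm ALG and of an optimal offline solution OPT. We call ALG $k$-competitive if $\alg\le k\cdot\opt$ on every instance. The depth $D$ counts the edges of a longest root-to-leaf path, so $\cT$ has $D+1$ levels. These definitions apply equally to a rooted forest.

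\subsection{Our Contributions}

Turoczy and Lin \cite[Theorems 1.1 and 1.2]{TL} give deterministic algorithms with competitive ratios
\[
\Bigl(1+\frac1D\Bigr)^{D}(D+1)
\qquad\text{and}\qquad
(4H+2)\Bigl(1+\frac1{2H+1}\Bigr)^{H+1}\Bigl(1+\frac1{2H}\Bigr)^{H},
\]
which are at most $e(D+1)$ and $e(4H+2)$. The two theorems below imply these bounds. Their proofs use no outside results.

\subsubsection{$(D+1)$-competitiveness}

Section~\ref{sec:D} gives a new proof of the following theorem of \cite{McM,ACK}.

\begin{theorem}\label{thm:D}
MLAP-D has a deterministic $L$-competitive algorithm on rooted forests with at most $L$ levels. In particular, it has a $(D+1)$-competitive algorithm on trees of depth $D$.
\end{theorem}

\subsubsection{$4H$-competitiveness}

A \emph{heavy path decomposition} of $\cT$ is a partition $\cP$ of $V$ into downward paths, each ending at a leaf. Its \emph{dimension} is the largest number of members of $\cP$ met by one root-to-leaf path. The \emph{caterpillar dimension} $H$ of $\cT$ is the least dimension of such a decomposition \cite{Mat,TL}. Section~\ref{sec:H} derives the next theorem from Theorem~\ref{thm:D}.

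\begin{theorem}\label{thm:H}
MLAP-D has a deterministic $4H$-competitive algorithm on trees of caterpillar dimension $H$.
\end{theorem}

We know of no earlier bound in terms of $H$ that improves on \cite{TL}. For $H=1$, Theorem~\ref{thm:H} matches the lower bound of $4$ for lines of unbounded length \cite{BBB}.

\subsection{High-level Technical Overview}

\subsubsection{The $(D+1)$-competitive algorithm}

Each vertex $v$ has an account of capacity $c(v)$ and joins a service when that account is full. When a deadline is reached, we fill the accounts on the path to the request with new money. Each vertex in the service then passes its money down toward the most urgent request below it. Money only moves downward, so the cost is at most $L$ times the total amount $M$ of new money. The whole difficulty is to show that $M\le\opt$.

Call a vertex \emph{late} if some request pending in its subtree expires before OPT next visits that vertex. Our potential is \emph{the total free capacity of the late vertices}. New money always enters late vertices, and a late vertex passes money only to late vertices. Moreover, a vertex can become late only when OPT pays for it. So every unit of new money uses up a unit of capacity for which OPT has paid. The argument never has to record where a unit of money came from, or to match a service with an earlier one.

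\subsubsection{The $4H$-competitive algorithm}

A service meets each path of $\cP$ in a prefix. We round prefix costs up to powers of two and sell each rounded prefix as a single vertex, independently of the shorter prefixes. Each path then occupies just one level. Rounding loses a factor of $2$, and paying separately for several prefixes of one path loses another factor of $2$.

\subsection{Related Work}

\subsubsection{Ratios in terms of depth}

Bienkowski et al.~\cite{BBB} obtained a ratio exponential in $D$. Buchbinder, Feldman, Naor, and Talmon \cite{BFNT} reduced it to $O(D)$ using recursive budgets, and Azar and Touitou \cite{AT} developed a framework in which counters keep partial investments between services. McMahan \cite{McM} gave the ratio $L$. His analysis divides services into phases and moves charges both down and up the tree. Turoczy and Lin \cite{TL}, who report that they could not confirm that result, use a different algorithm with timers and stored sets of past investments.

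The closest work is that of Ahmadian, Chawla, Kumar, Purohit, and Zhang \cite{ACK}, who obtain the ratio $L$ by dual fitting. They build a dual solution in hindsight, by a recursive procedure that follows earlier investments, and prove it feasible through a time-dependent assignment of dual values to vertices. Their method also gives the ratio $2L$ when deadlines are replaced by waiting costs.

Algorithm~\ref{alg:main} is the algorithm of \cite{ACK}, itself close to that of \cite{McM}. We have only merged each vertex's budget and counter and left the order of investments free. The split into Lemmas~\ref{lem:alg} and~\ref{lem:opt} is also from \cite{ACK}, as is the reason for Lemma~\ref{lem:alg}. Late vertices, and the view that investing hands a debt to descendants, appear in \cite{McM}, which builds on \cite{BBB}. Our contribution in Section~\ref{sec:D} is the potential function and the resulting proof of Lemma~\ref{lem:opt}.

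\subsubsection{Ratios in terms of caterpillar dimension}

Turoczy and Lin \cite{TL} introduced this parameter to MLAP-D. They modify their algorithm to use two kinds of budgets and carry out a second, path-by-path amortization. Our reduction is built from familiar ingredients. Doubling underlies the $4$-competitive algorithm for the line \cite{BBB}. For the group Steiner problem, Chekuri, Even, and Kortsarz \cite{CEK} reduce the height of a tree by grouping the vertices of a path according to geometrically growing distances. We apply such a grouping to the paths of $\cP$.

\section{The $(D+1)$-competitive Algorithm}\label{sec:D}

Let $\cT$ be a rooted forest with at most $L$ levels. Algorithm~\ref{alg:main} keeps a \emph{balance} $b_v\in[0,c(v)]$ at every vertex, initially zero, and balances persist between services. A request is \emph{pending} from its arrival until its vertex next joins the service $S$ under construction. All ties and free choices are resolved by any fixed rule.

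\begin{algorithm}[ht]
\caption{Run whenever a pending request $\rho$ is at its deadline}\label{alg:main}
\begin{enumerate}[leftmargin=*,itemsep=3pt,topsep=4pt]
\item \textbf{Deposit.} At each vertex $v$ on the path from the root to $v_\rho$, deposit $c(v)-b_v$ units of new money, so that $b_v=c(v)$. Then let $S$ be this path.
\item \textbf{Invest.} While there is a vertex $v\in S$ such that $b_v>0$ and $\cT_v$ has a pending request:
  \begin{enumerate}[itemsep=1pt,topsep=2pt]
  \item let $\sigma$ be a pending request in $\cT_v$ of earliest deadline, and let $u$ be the first vertex outside $S$ on the path from $v$ to $v_\sigma$;
  \item move $\min\{b_v,\;c(u)-b_u\}$ units from $b_v$ to $b_u$;
  \item if now $b_u=c(u)$, add $u$ to $S$.
  \end{enumerate}
\item \textbf{Reset.} Set $b_v=0$ for all $v\in S$, and transmit $S$.
\end{enumerate}
\end{algorithm}

The vertex $u$ exists because $\sigma$ is pending, so $v_\sigma\notin S$. The parent of $u$ lies in $S$, so $S$ remains a service. Each iteration of Step~2 enlarges $S$ or empties an account in $S$, and accounts in $S$ receive nothing during Step~2. Hence the loop ends within $2|V|$ iterations. Step~1 ensures that every deadline is met.

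Let $M$ be the total amount deposited in Step~1 over the whole instance. Theorem~\ref{thm:D} is the combination of the following two lemmas.

\begin{lemma}\label{lem:alg}
$\alg\le L\cdot M$.
\end{lemma}

\begin{lemma}\label{lem:opt}
$M\le\opt$.
\end{lemma}

\subsection{Upper-bounding ALG}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
A vertex $v$ joins a service only when $b_v=c(v)$, and $b_v=0$ initially and after each service containing $v$. So ALG's total cost for $v$ is at most the total amount that $v$ receives. Money moves only from a vertex to a proper descendant, so each unit deposited is received at most once on each level. Thus all vertices together receive at most $L\cdot M$.
\end{proof}

\subsection{A Potential Function against OPT}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Run ALG and OPT side by side. Among events with the same time, process arrivals first, then the services of OPT, and then the operations of ALG. At any point of this run, define
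\begin{align*}
\delta(v)&=\text{the earliest deadline of a request in $\cT_v$ that is pending for ALG},\\
\tau(v)&=\text{the time of the first unprocessed service of OPT that contains $v$},
\end{align*}
with the value $\infty$ if there is no such request or service. Call $v$ \emph{late} if $\delta(v)<\tau(v)$, and set
\[
\Phi=\sum_{v\text{ late}}\bigl(c(v)-b_v\bigr).
\]
Every term is nonnegative, and $\Phi=0$ at the start. We check each kind of event.

\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item \emph{OPT transmits a service $O$.} The function $\tau$ changes only on $O$, so $\Phi$ increases by at most $c(O)$.

\item \emph{ALG deposits money at $v$ at time $t$.} The triggering request is still pending in $\cT_v$, so $\delta(v)\le t<\tau(v)$. Thus $v$ is late, and $\Phi$ decreases by the amount deposited.

\item \emph{ALG moves money from $v$ to $u$.} The choice of $\sigma$ gives $\delta(u)=d_\sigma=\delta(v)$. Also $\tau(u)\ge\tau(v)$, because every service containing $u$ contains $v$. So if $v$ is late, then $u$ is late too, and $\Phi$ does not increase.

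\item \emph{A request $\rho$ arrives.} If $\delta(v)$ changes, then $v_\rho\in\cT_v$ and the new value is $d_\rho$. OPT has yet to serve $\rho$, so $\tau(v)\le d_\rho$. No vertex becomes late, and $\Phi$ does not increase.

\item \emph{ALG adds vertices to $S$.} The values of $\delta$ can only rise. No vertex becomes late, and $\Phi$ does not increase.

\item \emph{ALG resets a positive balance $b_v$.} The loop has ended, so $\delta(v)=\infty$. Thus $v$ is not late, and $\Phi$ is unchanged.
\end{enumerate}

Summing over all events, the final potential satisfies $0\le\Phi\le\opt-M$.
\end{proof}

\section{The $4H$-competitive Algorithm}\label{sec:H}

We now reduce Theorem~\ref{thm:H} to Theorem~\ref{thm:D}. For a set $X$ of vertices in a rooted forest, let $\spn(X)$ be the smallest service containing $X$, that is, $X$ together with all its ancestors.

\begin{lemma}\label{lem:flat}
If $\cT$ has caterpillar dimension $H$, then there are a rooted forest $\cF$ with at most $H$ levels and costs $c'$, and a map $\varphi$ from $V$ onto the vertices of $\cF$, such that
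\[
c(\spn(X))\;\le\; c'(\spn(\varphi(X)))\;\le\;4\,c(\spn(X))
\qquad\text{for all }X\subseteq V.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Simulate Algorithm~\ref{alg:main} on $\cF$, placing each request $\rho$ at $\varphi(v_\rho)$ with its original time interval. Let $\alg'$ and $\opt'$ be the online and optimal costs of the simulated instance. Whenever the simulation transmits $S$, transmit $\spn(\varphi^{-1}(S))$ in $\cT$. This meets every deadline, and $\alg\le\alg'$ by the first inequality of Lemma~\ref{lem:flat}. Replacing each service $O$ of OPT by $\spn(\varphi(O))$ solves the simulated instance, so $\opt'\le4\,\opt$ by the second inequality. Theorem~\ref{thm:D} now gives
\[
\alg\le\alg'\le H\cdot\opt'\le 4H\cdot\opt.\qedhere
\]
\end{proof}

\subsection{Flattening the Heavy Paths}

Fix a heavy path decomposition $\cP$ of dimension $H$. Let $P(v)$ be the member of $\cP$ containing $v$, and let $p(v)$ be its prefix from the top vertex down to $v$, inclusive. Let $q(v)$ be $c(p(v))$ rounded up to a power $2^k$ with $k\in\mathbb{Z}$, where $0$ is rounded to $0$. Thus $c(p(v))\le q(v)\le2\,c(p(v))$.

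\begin{definition}[Flattened forest]
Put $\varphi(v)=(P(v),q(v))$. The forest $\cF$ has vertex set $\varphi(V)$ and costs $c'(P,q)=q$. If $r\in P$, then $(P,q)$ is a root. Otherwise its parent is $\varphi(w)$, where $w$ is the parent in $\cT$ of the top vertex of $P$. Figure~\ref{fig:flat} shows an example.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  vx/.style={circle,draw,inner sep=1pt,minimum size=18pt},
  bx/.style={rectangle,rounded corners,draw,inner sep=4pt,minimum size=18pt}]
\node[vx] (r) at (0,0) {$r$};
\node[vx] (v1) at (1.2,0) {$v_1$};
\node[vx] (v2) at (2.4,0) {$v_2$};
\node[vx] (v3) at (3.6,0) {$v_3$};
\node[vx] (u1) at (2.4,-1.2) {$u_1$};
\node[vx] (u2) at (3.6,-1.2) {$u_2$};
\draw (r)--(v1)--(v2)--(v3) (u1)--(u2);
\draw[dashed] (v2)--(u1);
\draw[->] (4.7,-0.6)--node[above]{$\varphi$}(5.9,-0.6);
\node[bx,label=above:{$1$}] (a) at (7,0) {$r$};
\node[bx,label=above:{$2$}] (b) at (8.3,0) {$v_1$};
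\node[bx,label=above:{$4$}] (c) at (10,0) {$v_2,v_3$};
\node[bx,label=left:{$1$}] (d) at (9.4,-1.2) {$u_1$};
\node[bx,label=right:{$2$}] (e) at (10.6,-1.2) {$u_2$};
\draw[dashed] (c)--(d) (c)--(e);
\end{tikzpicture}
\caption{Left: a tree with unit costs, decomposed into two solid paths. Right: its flattened forest, which has three roots and two levels. Each box lists the vertices mapped to it and is labeled with its cost.}
\label{fig:flat}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
For $x\in V$, the path from $r$ to $x$ is a concatenation of prefixes $p(x_1),\dots,p(x_k)$ of distinct members of $\cP$, where $x_k=x$ and $k\le H$. Call $x_1,\dots,x_k$ the \emph{exits} of $x$. By construction, $\varphi(x_1)$ is a root and $\varphi(x_{i-1})$ is the parent of $\varphi(x_i)$ for $i>1$. Hence $\cF$ is a forest with at most $H$ levels. Moreover, if $Y$ is the set of all exits of vertices in $X$, then
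\[
\spn(X)=\bigcup_{y\in Y}p(y)
\qquad\text{and}\qquad
\spn(\varphi(X))=\varphi(Y).
\]

We compare the costs of these two sets one path $P\in\cP$ at a time. If $P$ misses $Y$, it contributes to neither. Otherwise, let $y$ be the deepest vertex of $Y\cap P$. Then $P$ contributes $c(p(y))$ to the first cost. To the second it contributes the sum of the \emph{distinct} values of $q$ on $Y\cap P$. These values are powers of two or zero, and the largest is $q(y)$. Their sum therefore lies between $q(y)$ and $2q(y)$, and so between $c(p(y))$ and $4\,c(p(y))$. Summing over $P$ proves the lemma.
\end{proof}

\section{Conclusion}

One potential function and one rounding step give the ratio $\min\{D+1,\,4H\}$ for MLAP-D, and with it both theorems of \cite{TL}. Our potential relies on hard deadlines, and it would be interesting to find an equally short proof of the bound of \cite{ACK} for waiting costs. The arguments here do not decide whether MLAP-D has a constant competitive ratio on all trees.

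\end{document}
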